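\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Universality results for logarithmic derivations]
{Universality results for the minimal degree of logarithmic derivations of line arrangements}
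\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the minimal degree of a logarithmic derivation can vary among the complex line arrangements with a given intersection lattice. Up to an additive constant and extra free parameters, it can be any bounded, lower semicontinuous, integer valued function on any affine variety defined over $\Q$. This happens already for arrangements with only double and triple points. The proof rests on a product formula for the Hilbert function of the module of logarithmic derivations, and on a form of Mn\"ev's theorem which creates no point of multiplicity larger than three. We also show that any hypersurface germ in such a variety, defined over $\Q$, is a jump locus for the generic splitting type. In particular, the strong form of Terao's conjecture fails even for the general members of the components of a moduli space.
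\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$ with its standard grading, and let $\A:f=0$ be an arrangement of $d=|\A|\geq 2$ lines in $\PP^2$. The derivations $\theta$ of $S$ with $\theta(f)\in (f)$ form the \textbf{logarithmic derivation module} $D(\A)$, graded by the degree of the coefficients. It is the direct sum of $S\theta_E$, where $\theta_E$ is the Euler derivation, and of the submodule $D_0(\A)$ defined by $\theta(f)=0$.

\begin{definition}
We denote by $r(\A)$ the smallest integer $r$ such that $D_0(\A)_r\neq 0$, and we set
$$\gamma(\A)=d-2-r(\A).$$
\end{definition}

Thus $r(\A)$ is the \textbf{minimal degree of a Jacobian relation}. The module $D_0(\A)$ defines a rank two bundle on $\PP^2$. Its restriction to a general line is $\OO(-e_1)\oplus\OO(-e_2)$ with $e_1\leq e_2$, and $(e_1,e_2)$ is the \textbf{generic splitting type} of $\A$. Much of the interest in these invariants comes from the following conjecture of H. Terao, where $L(\A)$ denotes the intersection lattice.

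\begin{conj}\label{conjT}
The freeness of the $S$-module $D(\A)$ depends only on $L(\A)$.
\end{conj}

For complex line arrangements this is known when $d\leq 20$, see \cite{Twenty}, and is open in general. S. Tsujie \cite{Ts} has found a counterexample over the field with $121$ elements.

Once the lattice is fixed, freeness is decided by $r(\A)$. This led T. Abe, A. Dimca and G. Sticlaru \cite{ADS} to study to what extent the lattice controls $r(\A)$. Let us call \textbf{Ziegler pair} two arrangements with the same lattice and different values of $r$. In the first example, due to G. Ziegler \cite{Zi}, see also \cite{Yu1}, there are nine lines and six triple points, and $r$ drops from $6$ to $5$ when these points lie on a conic. In \cite[Corollary 4.20]{ADS} it is shown that Ziegler pairs with only double and triple points exist exactly when there are at least six triple points. The two values of $r$ differ by one in those examples. Other pairs appear in \cite{DP1,DP2,AAS}, and a link with the rigidity of frameworks is given in \cite{DST}.

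To state the general problem, let $\M(L)$ be the \textbf{moduli space} of the ordered line arrangements with lattice $L$, modulo $PGL_3(\C)$. For the lattices constructed below this is an affine variety defined over $\Q$. Our varieties are reduced and non-empty, and may be reducible.

\begin{question}\label{quest}
Which functions can occur as $r:\M(L)\to\Z$?
\end{question}

There are two obvious restrictions: $r$ is bounded, and the sets $\{r\leq i\}$ are closed and defined over $\Q$. Our main result, Theorem \ref{main}, says that, up to an additive constant and extra free parameters, \textbf{there is no other restriction, even for arrangements with only double and triple points}. Namely, for any function $\psi$ with these two properties on any affine variety $X$ over $\Q$, we find such a lattice $L$ for which $\M(L)$ is an open subset of $X\times\C^N$ projecting onto $X$, and
$$r=\psi+\text{constant}.$$
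So Ziegler's conic can be replaced by an arbitrary system of equations, and the jump by one can be replaced by an arbitrary pattern of jumps.

A \textbf{strong form of Terao's conjecture}, proposed in \cite[Question 7.12]{CHMN} and \cite[Conjectures 1.4 and 1.5]{ADS}, asserts that the lattice determines the generic splitting type. It was recently disproved by C. Anghel, C. Anghel and R. Stan \cite{AAS}. In each of their pairs, one arrangement is a specialization of the other. This leaves room for the weaker statement that the general members of all the irreducible components of $\M(L)$ have the same generic splitting type. As freeness is an open condition \cite{Yu2}, that statement would imply Conjecture \ref{conjT} on a dense subset of each moduli space. We show that it is false, see Corollary \ref{corGST}. This is a special case of Theorem \ref{thmGST}, by which the jump locus of the generic splitting type can be any hypersurface germ defined over $\Q$. Our results do not decide Conjecture \ref{conjT} itself.

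In section 2 we encode the Hilbert function of $D_0(\A)$ in a polynomial $P(\A;q)$ of degree $\gamma(\A)$. We prove a \textbf{product theorem}, Theorem \ref{product}: this polynomial is multiplicative for Minkowski sums of the dual point sets. We use logarithmic forms and their residues, in the sense of K. Saito \cite{Sa}. The module of tuples of polynomials which appears there is an analogue of the equivariant cohomology of a graph, see \cite{GZ}.

In section 3 we prove a version of \textbf{Mn\"ev's universality theorem} \cite{Mn}, see Theorem \ref{mnev}. For its algebraic forms and their consequences we refer to \cite{La,LV,Ca,Va}, and for a version with sparse systems of incidence conditions to \cite{Sparse}. The usual constructions create points of high multiplicity, which ours avoids. We keep from them von Staudt's encoding of arithmetic, and the use of general auxiliary parameters to prevent coincidences.

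In section 4 we combine these two results with the addition theorem of \cite{ADS} and with the examples of \cite{AAS}.

\section{Sums of line arrangements}

\subsection{Preliminaries}
One always has $\gamma(\A)\geq 0$, see \cite[Remark 4.12]{ADS}. By \cite[Proposition 3.2]{AD}, the generic splitting type is given by
\begin{equation}\label{eqGST}
e_1=\min\{r(\A),\lfloor (d-1)/2\rfloor\},\qquad e_1+e_2=d-1.
\end{equation}
We need the following facts on the addition of a line.

\begin{thm}[Proposition 2.12 and Theorem 3.3, \cite{ADS}]\label{add}
Let $\A'$ be an essential line arrangement, let $H\notin\A'$ be a line, and set $\A=\A'\cup\{H\}$. Then $r(\A')\leq r(\A)\leq r(\A')+1$. If $H$ meets $\A'$ in at least $r(\A')+2$ points, then $r(\A)=r(\A')+1$.
\end{thm}

In particular, $\gamma(\A)=\gamma(\A')$ if $H$ contains at most $\gamma(\A')$ intersection points of $\A'$, all of them double points.

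Let $\Omega(\A)$ be the module of \textbf{logarithmic $1$-forms}. Its elements are the forms $\eta/f$, where $\eta$ is a polynomial $1$-form such that each linear factor $\alpha$ of $f$ divides $d\alpha\wedge\eta$. We give $dx,dy,dz$ the degree one. The next lemma is well known.

\begin{lem}\label{forms}
For $j\geq 1$ one has $D_0(\A)_{d-2-j}\simeq\Omega(\A)_{-j}$.
\end{lem}

\proof
Let $\eta/f\in\Omega(\A)_{-j}$. Contracting $d\alpha\wedge\eta$ with $\theta_E$, we see that each $\alpha$ divides $\eta(\theta_E)$. This polynomial has degree $d-j<d$, hence it is zero. Put $\omega_0=dx\wedge dy\wedge dz$. By the exactness of the Koszul complex, the polynomial $1$-forms of degree $d-j$ killed by $\theta_E$ are the forms $\eta=\iota_{\theta_E}\iota_\theta\omega_0$, where the derivation $\theta$ has degree $d-2-j$ and is unique modulo $S\theta_E$. The identity
$$d\alpha\wedge\eta=\alpha\,\iota_\theta\omega_0-\theta(\alpha)\,\iota_{\theta_E}\omega_0$$
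shows that $\eta/f$ is logarithmic if and only if $\theta\in D(\A)$.
\endproof

\subsection{A free module attached to a line arrangement}
Let $R=\C[x,y]$. To a finite subset $Z$ of the affine plane $R_1$ we associate the arrangement
$$\A(Z):f=\prod_{a\in Z}(z-a)=0.$$
Any arrangement not passing through $(0:0:1)$ has this form. Three lines of $\A(Z)$ are concurrent exactly when the corresponding points of $Z$ are collinear.

Write $a=a_xx+a_yy$. Let $T(Z)\subset R^Z$ be the graded $R$-submodule generated by the vectors
$$(a^k)_{a\in Z},\qquad (a^ka_x)_{a\in Z},\qquad (a^ka_y)_{a\in Z}\qquad (k\geq 0).$$
It has rank $d=|Z|$, by Vandermonde's formula. Its double dual is
$$M(Z)=\bigcap_{\mathfrak p}T(Z)_{\mathfrak p}\subset R^Z,$$
where $\mathfrak p$ runs through the height one primes of $R$. Being a graded reflexive module over $\C[x,y]$, the module $M(Z)$ is free. Let $b_1,\ldots,b_d\geq 0$ be the degrees of a homogeneous basis, and put
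$$P(Z)=P(\A(Z);q)=q^{b_1}+\ldots+q^{b_d}.$$

\begin{prop}\label{hilb}
Let $\A=\A(Z)$. For any $j\geq 1$ one has
$$\dim D_0(\A)_{d-2-j}=\sum_{i=1}^d\max(b_i-j+1,0).$$
In particular, $P(\A;q)$ does not depend on the choice of coordinates, and its degree is $\gamma(\A)$.
\end{prop}

\proof
Take $\omega\in\Omega(\A)_{-j}$ and decompose it into partial fractions with respect to $z$, over the field $F=\C(x,y)$. As $f$ is monic in $z$, the polynomial part is a polynomial form of degree $-j$, hence zero. So $\omega=\sum_a\eta_a/(z-a)$, where the forms $\eta_a$ have coefficients in $F$. The logarithmic condition along $z=a$ says that $\eta_a$ is proportional to $dz-da$. Therefore $\Omega(\A)_{-j}$ consists of the forms
$$\omega=\sum_{a\in Z}c_a\frac{dz-da}{z-a}=\sum_{k\geq 0}z^{-k-1}\sum_{a\in Z}c_aa^k(dz-a_xdx-a_ydy)$$
such that the $c_a\in F$ are homogeneous of degree $-j$ and $f\omega$ is polynomial. Since $f$ is monic in $z$, the last condition holds if and only if the series on the right has all its coefficients in $R$. This means that $(c_a)$ belongs to the dual module $T(Z)^\vee=M(Z)^\vee\simeq\bigoplus_iR(b_i)$. The formula now follows from Lemma \ref{forms}. It determines the positive $b_i$, hence all of them, and it gives $\gamma(\A)=\max b_i$ since $\gamma(\A)\geq 0$.
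\endproof

For a height one prime $\mathfrak p$, split $Z$ into its classes modulo $\mathfrak p$. If a class has more than one element, then $\mathfrak p=(\ell)$ for some $\ell\in R_1$, and the class is the intersection of $Z$ with an affine line of direction $\ell$. We call a class \textbf{large} if it has at least three elements.

\begin{lem}\label{local}
\begin{enumerate}
\item One has $M(Z)_{\mathfrak p}=\bigoplus_CT(C)_{\mathfrak p}$, the sum being over the classes $C$ modulo $\mathfrak p$.
\item The submodule $T(C)\subset R^C$ does not change when $C$ is translated, and it equals $R^C$ if $|C|\leq 2$.
\item Let $C$ be a collinear triple of direction $\ell$, and let $(\rho_a)_{a\in C}$ be the affine relation among its points. Then
$$T(C)=\Big\{(g_a)\in R^C\ \Big|\ \sum\rho_ag_a\in(\ell)\Big\}.$$
\end{enumerate}
\end{lem}

\proof
Let $z$ act on $R^Z$ as the multiplication by $(a)_{a\in Z}$. Then $T(Z)$ is the $R[z]$-submodule generated by the three constant vectors $(1)$, $(a_x)$ and $(a_y)$. It is killed by the product of the polynomials $\prod_{a\in C}(z-a)$, which are pairwise comaximal in $R_{\mathfrak p}[z]$. Hence $T(Z)_{\mathfrak p}$ is the direct sum of its projections to the $R_{\mathfrak p}^C$, which is (1).

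The three constant vectors span the space of affine functions on $C$. This space is invariant under translations, and so is the image of $R[z]$ in $R^C$. On at most two points every function is affine. This gives (2).

For (3), assume that $C=\{\lambda_1\ell,\lambda_2\ell,\lambda_3\ell\}$. Then $T(C)$ is generated by $(1)$ and the vectors $(\lambda_i^{k+1}\ell^k)_i$ for $k\geq 0$. Hence it equals $R\cdot(1)+R\cdot(\lambda_i)+\ell R^C$, as claimed.
\endproof

\subsection{The product theorem for $r(\A)$}

\begin{definition}
Two finite sets $Z_1,Z_2\subset R_1$ are \textbf{transversal} if the following hold.
\begin{enumerate}
\item The addition map $Z_1\times Z_2\to Z_1+Z_2$ is bijective.
\item Any collinear triple in $Z_1+Z_2$ is contained in a set $Z_1+a_2$ or in a set $a_1+Z_2$, with $a_i\in Z_i$.
\item No collinear triple in $Z_1$ is parallel to a collinear triple in $Z_2$.
\end{enumerate}
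\end{definition}

\begin{thm}[Product theorem]\label{product}
Let $Z_1,Z_2\subset R_1$ be finite sets, each with at least two points.
\begin{enumerate}
\item If $Z_1$ and $Z_2$ are transversal, then $P(Z_1+Z_2)=P(Z_1)P(Z_2)$. In particular,
$$\gamma(\A(Z_1+Z_2))=\gamma(\A(Z_1))+\gamma(\A(Z_2)).$$
\item If $Z_1$ and $Z_2$ are disjoint, and each collinear triple of their union lies in one of them, then $P(Z_1\cup Z_2)=P(Z_1)+P(Z_2)$.
\end{enumerate}
\end{thm}

\proof
For (1), we show that the two free submodules $M(Z_1+Z_2)$ and $M(Z_1)\otimes_RM(Z_2)$ of $R^{Z_1\times Z_2}$ coincide. It is enough to compare them at a height one prime $\mathfrak p$. By condition (3) one of the two sets, say $Z_2$, has no large class modulo $\mathfrak p$. Then $M(Z_2)_{\mathfrak p}=R_{\mathfrak p}^{Z_2}$. By conditions (1) and (2), the large classes of $Z_1+Z_2$ are exactly the sets $C+a_2$, where $C$ is a large class of $Z_1$ and $a_2\in Z_2$. Lemma \ref{local} gives
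$$M(Z_1+Z_2)_{\mathfrak p}=\bigoplus_{a_2\in Z_2}M(Z_1)_{\mathfrak p}=M(Z_1)_{\mathfrak p}\otimes M(Z_2)_{\mathfrak p}.$$
In case (2), the large classes of the union are those of $Z_1$ and those of $Z_2$. The same lemma gives $M(Z_1\cup Z_2)=M(Z_1)\oplus M(Z_2)$.
\endproof

\begin{ex}\label{exZ}
Let $\ell,\ell'$ be a basis of $R_1$ and let $m,m'\notin\{0,1\}$. Consider the set
$$G(t)=\{j\ell'+\beta\ell\mid j\in\{0,1,m'\},\ \beta\in\{0,1,m+tj\}\}.$$
It has three collinear rows, where $j$ is fixed, and three collinear columns. Assume that the nine points are distinct and that there is no other collinear triple. Then $\A(G(t))$ has the lattice of Ziegler's example. We claim that
\begin{equation}\label{eqZ}
P(G(t))=\begin{cases}(2+q)^2&\text{if }t=0,\\ 3+6q&\text{if }t\neq 0.\end{cases}
\end{equation}
By Lemma \ref{local}, the determinant of a basis of $M(G(t))$ is, up to a constant, the product of the directions of the six triples. Hence $b_1+\ldots+b_9=6$.

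By the same lemma, the number of $b_i$ equal to zero is the dimension of the space of functions $G(t)\to\C$ which are affine on each triple. On the row $j$ such a function has the form $A(j)+\beta B(j)$. The first two columns require $A$ and $B$ to be affine in $j$, and the third one requires the same for $tjB(j)$. The dimension is therefore $4$ if $t=0$ and $3$ otherwise, and \eqref{eqZ} follows.

Note that $G(0)$ is the sum of two collinear triples. So here the extra derivation of degree $5$ is an instance of Theorem \ref{product}.
\end{ex}

\section{Moduli spaces of line arrangements}

\subsection{Universality without points of high multiplicity}
In this section we identify a line with the point $[v]$ of the dual plane, where $v\in\C^3$ is its vector of coefficients. We call $v$ \textbf{admissible} if its second and third entries are non-zero.

\begin{thm}\label{mnev}
Let $X\subset\C^n$ be an affine variety defined over $\Q$, and let $s_1,\ldots,s_d\in\Z[\xi_1,\ldots,\xi_n]^3$. Assume that for each $\xi\in X$ the vectors $s_i(\xi)$ are admissible and define an essential arrangement $\B_\xi$ of $d$ distinct lines, whose labelled lattice does not depend on $\xi$.

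Then there are a lattice $L$, an open set $U\subset X\times\C^N$ whose projection $\pi:U\to X$ is onto, and a family of arrangements $\A_u$ giving an isomorphism $U\simeq\M(L)$, all defined over $\Q$, with the following properties.
\begin{enumerate}
\item $\A_u$ is obtained from $\B_{\pi(u)}$ by adding lines one at a time. Each added line contains at most five intersection points of the preceding lines, and these are double points.
\item Let $\xi\in X$, and let $\E$ be a finite set of lines outside $\B_\xi$ with admissible vectors. For general $u\in\pi^{-1}(\xi)$, no added line is in $\E$, and no concurrent triple in $\A_u\cup\E$ contains both an added line and a line of $\E$.
\end{enumerate}
\end{thm}

\proof
We first describe $X$ by conditions on vectors, and then express these conditions by collinear triples.

\medskip
\noindent{\bf Step 1: a system of conditions on vectors.}
We introduce unknown vectors in $\C^3$, beginning with three unknowns $\epsilon_1,\epsilon_2,\epsilon_3$. A \emph{term} is a sum of unknowns with signs, repetitions being allowed. We impose \emph{linear conditions}, saying that a term vanishes, and \emph{parallel conditions} $h'\in\C h$ on two unknowns $h,h'$. A solution is \emph{normalized} if $\epsilon_1,\epsilon_2,\epsilon_3$ is the standard basis. Values of terms refer to normalized solutions.

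Let $v$ be a term whose value is never zero. The \emph{basic move} along $v$ adjoins four unknowns, with the conditions
$$h_1=v,\qquad h_2=v,\qquad h_1'\in\C h_1,\qquad h_2'\in\C h_2.$$
Thus $h_1'=\mu v$ and $h_2'=(\mu+\lambda)v$ for unique scalars $\mu,\lambda$. Only the term $h_2'-h_1'=\lambda v$ is used afterwards, so $\mu$ remains a free parameter.

Suppose that $v$ is a term whose value is never in $\C\epsilon_1$, and that we have a term with value $F\epsilon_1$. Two basic moves give terms $\lambda v$ and $\lambda'(v-\epsilon_1)$. The linear condition
$$\lambda v-\lambda'(v-\epsilon_1)=F\epsilon_1$$
is equivalent to $\lambda=\lambda'=F$. So we obtain a term with value $Fv$.

Now make $n$ basic moves along $\epsilon_1$, and call the resulting terms $\xi_1\epsilon_1,\ldots,\xi_n\epsilon_1$. Given terms with values $F\epsilon_1$ and $G\epsilon_1$, the above rule produces terms with values $F\epsilon_2$, $F\epsilon_3$ and
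\begin{equation}\label{eqmult}
FG\epsilon_1=F(G\epsilon_1+\epsilon_2)-F\epsilon_2.
\end{equation}
Hence we can obtain a term with value $F(\xi)\epsilon_j$ for any $F\in\Z[\xi]$ and any $j$. We impose $F(\xi)\epsilon_1=0$ for a finite set of integral equations $F$ of $X$. For each $s\in\{s_1,\ldots,s_d\}$ we adjoin an unknown $h_s$, and we equate it to a term with value $s(\xi)$.

Finally, in the linear conditions obtained so far, we replace each occurrence of an unknown other than the $h_s$ by a new copy of it. We add the two-term conditions saying that each copy equals its original.

The pairs occurring in parallel conditions are disjoint. We call these pairs, and the remaining single unknowns, \emph{groups}. The system has the following properties.
\begin{itemize}
\item[(i)] Its normalized solutions are parametrized isomorphically by the pairs $(\xi,\mu)\in X\times\C^{N_1}$, where $\mu$ lists the free parameters of the basic moves. In any solution, normalized or not, all the unknowns lie in the span of $\epsilon_1,\epsilon_2,\epsilon_3$.
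\item[(ii)] For any $\xi\in X$ and general $\mu$, all the unknowns are non-zero, and the two members of a pair are different. Each unknown other than the $h_s$ lies in $\langle\epsilon_1,\epsilon_2\rangle$ or in $\langle\epsilon_1,\epsilon_3\rangle$, and so is not parallel to an admissible vector.
\item[(iii)] Each linear condition has the form $\sum_{k=1}^m\sigma_kh_{i_k}=0$, where $m\geq 2$, $\sigma_k=\pm1$, and the $h_{i_k}$ belong to distinct groups. Each $h_s$ is a group by itself.
\end{itemize}

\medskip
\noindent{\bf Step 2: the marked vectors.}
For each group choose a free vector $p\in\C^3$, and for an unknown $h_i$ in this group put $p_i=p$ and $p_i'=p+h_i$. For each linear condition as in (iii), choose another free vector $w_0$ and put
$$w_k=w_{k-1}+\sigma_kp'_{i_k},\qquad w_{m+k}=w_{m+k-1}-\sigma_kp_{i_k}\qquad(1\leq k\leq m).$$
The linear condition says that $w_{2m}=w_0$, and we regard $w_0,\ldots,w_{2m-1}$ as the vertices of a \emph{polygon}. The vectors $p_i$, $p_i'$ and the vertices of all the polygons are called \emph{marked}. The vectors $s_i(\xi)$, and those of the lines in $\E$, are called \emph{old}.

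Fix $\xi\in X$ and take $\mu$ as in (ii). We claim that, for general free vectors, the marked and old vectors are pairwise non-parallel, and that their dependent triples are exactly the following:
\begin{itemize}
\item[(a)] the dependent triples of old vectors;
\item[(b)] the triples $\{s,p,p+h_s\}$;
\item[(c)] the triples $\{p,p+h,p+h'\}$, for the pairs $\{h,h'\}$;
\item[(d)] for each side of a polygon, the triple formed by its two ends and the marked vector equal to their difference up to sign. It can be written as $\{v,v',v''\}$ with $v''=v+v'$.
\end{itemize}

Each of our vectors is the sum of a fixed vector and of an integral combination of free vectors, its \emph{free part}. The free part is zero for an old vector, and it is $p$ for the marked vectors of a group. For a vertex it is $w_0+\sum_{k\in J}\sigma_kp_{i_k}$, where $J$ is an initial or final segment of $\{1,\ldots,m\}$. Distinct vertices of a polygon have distinct sets $J$. For non-adjacent vertices these sets differ in at least two elements. Two marked vectors thus have non-proportional free parts, unless they come from one group, in which case they differ by a non-zero fixed vector. This shows that no two of our vectors are parallel.

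Consider a triple which is dependent for all values of the free vectors. Suppose that some free vector occurs with coefficient one in exactly $\nu$ of its members, and does not occur in the others. Then $\nu=1$ is impossible, since the other two members would be parallel. If $\nu=2$, the difference of these two members is parallel to the third one. If $\nu=3$, the differences of the three members are parallel to each other.

Assume that the triple contains a vertex of a polygon, and apply this remark to the vector $w_0$ of that polygon. The case $\nu=3$ is impossible, because no three vertices of the cube $\{0,1\}^m$ are collinear. So $\nu=2$. If the two vertices are not adjacent, the free part of their difference involves at least two of the $p_i$ and no $w_0$. Then this difference is parallel to no marked or old vector. Hence the vertices are adjacent, and we are in case (d).

Assume next that the triple contains no vertex, but contains a marked vector of some group, and apply the remark to the vector $p$ of that group. If $\nu=3$ we are in case (c). If $\nu=2$, the third member is parallel to an unknown of the group. It must then be old, and by (ii) we are in case (b). This proves the claim.

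Note that two triples in our list share at most one member, unless both are of type (a).

\medskip
\noindent{\bf Step 3: the lattice.}
Choose one more free vector $o$, and let $u$ consist of $\xi$, $\mu$ and all the free vectors. The arrangement $\A_u$ is formed by $\B_\xi$, the line $[o]$, and the two lines $[v]$, $[v+o]$ for each marked vector $v$.

For general $o$, the planes $\langle o,v\rangle$, with $v$ marked or old, are pairwise distinct. So the only dependent triples which contain $o$, or which contain both $v$ and $v+o$, are the triples $\{o,v,v+o\}$. Any other triple has the form $\{v_i+\delta_io\mid i=1,2,3\}$, where the $v_i$ are distinct, $\delta_i\in\{0,1\}$, and $\delta_i=0$ if $v_i$ is old. It is dependent for general $o$ if and only if the $v_i$ satisfy a non-trivial relation $\sum\rho_iv_i=0$ with $\sum\rho_i\delta_i=0$. In case (c) the three $\rho_i$ are non-zero and have sum zero. We therefore obtain, besides (a) and the triples $\{o,v,v+o\}$, exactly the following ones:
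\begin{itemize}
\item[(b$'$)] $\{s,p,p+h_s\}$ and $\{s,p+o,p+h_s+o\}$;
\item[(c$'$)] $\{p,p+h,p+h'\}$ and $\{p+o,p+h+o,p+h'+o\}$;
\item[(d$'$)] $\{v,v',v''\}$, $\{v+o,v',v''+o\}$ and $\{v,v'+o,v''+o\}$.
\end{itemize}
This proves (2). From now on take $\E=\emptyset$. The list does not depend on $\xi$, and it defines the lattice $L$. Let $U$ be the set of parameters $u$ for which all the other triples are independent. It is open and defined over $\Q$, and we have seen that it projects onto $X$.

Again two listed triples share at most one member, unless both are of type (a). So all the intersection points on the added lines have multiplicity at most three. Add first $[o]$, then the lines coming from groups, and finally those coming from polygons. The line $[o]$ creates no triple point, and a line coming from a group creates at most two. A line coming from a vertex lies in one triple $\{o,v,v+o\}$, and in at most two triples (d$'$) for each of the two adjacent sides. This proves (1).

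\medskip
\noindent{\bf Step 4: the moduli space.}
Take any realization of $L$ in the dual plane, and choose a vector $o$ for the point with this label. Each marked vector labels two further points of a line through $[o]$. There is a unique vector $v$ such that these points are $[v]$ and $[v+o]$. We show that the vectors $h_i=p_i'-p_i$ defined in this way solve the system of Step 1. We use that $o,v,v'$ are independent for distinct marked vectors $v,v'$, as prescribed by $L$.

In case (d$'$), the first triple gives $v''=\lambda v+\lambda'v'$. The second one gives $\lambda=1$, and the third one gives $\lambda'=1$. Summing these relations around a polygon, we get the corresponding linear condition. In case (c$'$), the first triple gives $p+h'=\lambda p+\lambda'(p+h)$, and the second one gives $\lambda+\lambda'=1$. Hence $h'=\lambda'h$. In case (b$'$), the point labelled $s$ is
$$\langle p,p+h_s\rangle\cap\langle p+o,p+h_s+o\rangle=\C h_s.$$

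As $\B_\xi$ is essential, the lattice $L$ forces the vectors $h_s$ to span $\C^3$. By (i), $\epsilon_1,\epsilon_2,\epsilon_3$ is then a basis, and a unique linear transformation makes the solution normalized. The realization becomes $\A_u$ for some $u\in U$. Rescaling $o$ rescales all the vectors by the same factor, so $u$ depends only on the projective equivalence class of the realization. The point $u$ is found by solving linear systems with unique solutions, so it is a regular function, defined over $\Q$, of the realization. We have constructed the inverse of the map $u\mapsto\A_u$.
\endproof

\begin{rk}\label{size}
The term constructed in \eqref{eqmult} involves only four unknowns. Hence, when we pass from $\xi_i$ to $\xi_i^{2^\nu}$ by repeated squaring, each step adds a bounded number of unknowns and of conditions, the latter of bounded length. Such a power therefore contributes only $O(\nu)$ lines to $\A_u$.
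\end{rk}

\section{Applications}

\subsection{Line arrangements with only double and triple points}
We can now answer Question \ref{quest}.

\begin{thm}\label{main}
Let $X$ be an affine variety defined over $\Q$. Let $\psi:X\to\Z$ be a bounded function such that all the sets $\{\psi\leq i\}$ are Zariski closed and defined over $\Q$. Then there are
\begin{enumerate}
\item a lattice $L$ having only double and triple points,
\item an open set $U\subset X\times\C^N$ whose projection $\pi:U\to X$ is onto, and
\item an isomorphism $U\simeq\M(L)$, $u\mapsto\A_u$, defined over $\Q$,
\end{enumerate}
such that, for some integer $r_0$,
$$r(\A_u)=r_0+\psi(\pi(u))\quad\text{for all }u\in U.$$
\end{thm}

\proof
After subtracting a constant, we may assume that $\varphi=-\psi$ takes its values in $\{0,\ldots,m\}$ for some $m\geq 1$. Put $Y_i=\{\varphi\geq i\}$ for $0\leq i\leq m$, so that $Y_0=X$. Choose $c\geq 2$ such that each $Y_i$ is defined in $X$ by $c$ polynomials over $\Q$, and set $s=cm+m$. For each $i$ we form a list of $s$ polynomials $g_{i1},\ldots,g_{is}$. It contains each of the $c$ equations of $Y_i$ repeated $m$ times, then $i$ times the constant $0$, and $m-i$ times the constant $1$.

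Let $z_i(\xi)$ be the number of indices $k$ with $g_{ik}(\xi)=0$. It equals $cm+i$ if $\xi\in Y_i$, and it is at most $(c-1)m+i\leq cm$ otherwise. Hence
\begin{equation}\label{eqmax}
\max_iz_i(\xi)=cm+\varphi(\xi)\quad\text{for all }\xi\in X.
\end{equation}

Take general rational linear forms $\ell_1,\ldots,\ell_{2s},a_0,\ldots,a_m\in R_1$. For $1\leq k\leq s$ consider, as in Example \ref{exZ}, the set
$$G_k(t)=\{j\ell_{2k}+\beta\ell_{2k-1}\mid j\in\{0,1,2k+1\},\ \beta\in\{0,1,2k+tj\}\}.$$
For a matrix $\mathbf t=(t_{ik})$ put
$$Z_i(\mathbf t)=a_i+G_1(t_{i1})+\ldots+G_s(t_{is}),\qquad Z(\mathbf t)=Z_0(\mathbf t)\cup\ldots\cup Z_m(\mathbf t).$$
Call a triple of labelled points of $Z(\mathbf t)$ \emph{standard} if it lies in one $Z_i(\mathbf t)$ and its points differ in only one summand $G_k$, where they form a row or a column. Standard triples are collinear for all $\mathbf t$, and two of them share at most one point.

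We check that for $\mathbf t=0$ there is no other collinear triple. The set $Z_i(0)-a_i$ is the image of
$$\prod_{l=1}^{2s}\{0,1,l+1\}\subset\Q^{2s}$$
under a general linear map to the plane. Such a map is injective on this set and creates no new collinear triple. On a collinear triple of the product, each non-constant coordinate takes all its three values. The sets $\{0,1,l+1\}$ are pairwise affinely inequivalent, so only one coordinate is non-constant, and the triple is standard. Since the $a_i$ are general, the sets $Z_i(0)$ are disjoint and no collinear triple meets two of them.

Consider the following conditions on $\mathbf t$: the non-standard triples are not collinear; for each $i$ and $k\neq k'$, no row or column of $G_k(t_{ik})$ is parallel to a row or column of $G_{k'}(t_{ik'})$; and $a_y\neq 0$ for all $a\in Z(\mathbf t)$. The first condition implies that the labelled points are distinct. Together they are expressed by $F(\mathbf t)\neq 0$, where $F$ is a polynomial over $\Q$ with $F(0)\neq 0$. When they hold, Theorem \ref{product} and \eqref{eqZ} give
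\begin{equation}\label{eqP}
P(Z(\mathbf t))=\sum_{i=0}^m(2+q)^{2z_i}(3+6q)^{s-z_i},\qquad z_i=|\{k\mid t_{ik}=0\}|.
\end{equation}

Let $\mathbf g=(g_{ik})$ and define
$$X'=\{(\xi,\lambda,\lambda')\in X\times\C^2\mid\lambda\lambda'F(\lambda\mathbf g(\xi))=1\}.$$
This affine variety is isomorphic to an open subset of $X\times\C$. It projects onto $X$, because $F(0)\neq 0$. Over $X'$, the arrangements $\B=\A(Z(\lambda\mathbf g(\xi)))$ have a constant lattice, with only double and triple points. Their coefficient vectors $(-a_x,-a_y,1)$ are admissible, and become integral polynomials after multiplication by a fixed integer. By Proposition \ref{hilb}, \eqref{eqmax} and \eqref{eqP},
$$\gamma(\B)=s+cm+\varphi(\xi)\geq 5.$$

Apply Theorem \ref{mnev} to this family. By property (1) there, the resulting lattice $L$ has only double and triple points. Its moduli space is an open subset of $X'\times\C^{N'}$, hence of $X\times\C^{N'+1}$, and it projects onto $X$. As $\gamma(\B)\geq 5$, Theorem \ref{add} shows that none of the added lines changes $\gamma$. Therefore
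$$r(\A_u)=|\A_u|-2-s-cm+\psi(\xi),$$
which completes the proof.
\endproof

\begin{cor}\label{corvalues}
Let $\Sigma\subset\Z$ be a non-empty finite set and let $K_0$ be a number field. For each of the following properties, there is a lattice $L$ with only double and triple points which has it.
\begin{enumerate}
\item The space $\M(L)$ is smooth and irreducible, and the values of $r$ on it form a translate of $\Sigma$. Each value is taken by an arrangement of rational lines.
\item The function $r$ is constant on each connected component of $\M(L)$, and its values form a translate of $\Sigma$.
\item The lattice $L$ is realizable over $\Q$. It has a Ziegler pair whose lines are defined over a subfield $K\subset\C$ if and only if $K$ contains a conjugate of $K_0$.
\end{enumerate}
\end{cor}

\proof
The fibers of $\pi$ are non-empty open subsets of an affine space, so each $K$-point of $X$ lifts to a $K$-point of $U$. For (1), take $X=\C$. Let $\psi$ take each non-maximal value in $\Sigma$ at one rational point, and the value $\max\Sigma$ elsewhere. For (2), take $X=\Sigma$ and let $\psi$ be the inclusion. For (3), take $X=\C$, with $\psi=0$ at the conjugates of a primitive element of $K_0$ and $\psi=1$ elsewhere.
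\endproof

In case (1) all the realizations have diffeomorphic complements, by Randell's theorem \cite{Ra}. So, even for double and triple points, the topology does not determine $r$ up to a bounded error.

\subsection{The jump loci of the generic splitting type}
For arrangements with only double and triple points the generic splitting type is combinatorial, see \cite[Remark 4.21]{ADS}. So here we need another building block, which we take from \cite{AAS}.

Let $\mu_k$ be the group of $k$-th roots of unity. For $c\in\C$ with $c^{2k}\neq 0,1$, consider the four cosets
$$C_0=\mu_k,\qquad C_+=c\mu_k,\qquad C_-=c(\mu_{2k}\setminus\mu_k),\qquad C_2=c^2\mu_k.$$
Let $\T_k(c)$ be the arrangement of $9k+3$ lines formed by $xyz=0$ and by
$$z=\beta y,\quad x=\beta z\quad(\beta\in C_0\cup C_+\cup C_-),\qquad x=\beta y\quad(\beta\in C_+\cup C_-\cup C_2).$$
The lines $z=\beta y$, $x=\beta'z$ and $x=\beta''y$ are concurrent if and only if $\beta''=\beta\beta'$. It follows that the labelled lattice of $\T_k(c)$ does not depend on $c$.

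\begin{thm}[Propositions 3.1 and 4.1 with $n=2$ and $g=c^k$, \cite{AAS}]\label{thmAAS}
One has $r(\T_k(c))=4k+1$ if $c^{2k}=-1$, and $r(\T_k(c))=5k+1$ if $c^{2k}\neq 0,\pm1$.
\end{thm}

\begin{thm}\label{thmGST}
Let $X\subset\C^n$ be an affine variety defined over $\Q$, let $g\in\Z[\xi_1,\ldots,\xi_n]$, and let $\xi_0\in X$ satisfy $g(\xi_0)=0$. For any integer $b\geq 2$ there are a lattice $L$, a point $\A_0\in\M(L)$ and an isomorphism of analytic germs
$$(\M(L),\A_0)\simeq(X,\xi_0)\times(\C^N,0),$$
under which the generic splitting type satisfies $e_2-e_1\geq b$ where $g=0$, and $e_2-e_1\leq 1$ where $g\neq 0$.
\end{thm}

\proof
Let $k$ be a power of $2$, and let $X'\subset X\times\C^2$ be defined by
$$c^{2k}+1=g(\xi),\qquad c'c(c-1)(c-2)(c-3)=1.$$
Choose a point $\xi_0'\in X'$ over $\xi_0$. Its coordinate $c_0$ satisfies $c_0^{2k}=-1$, and $X'\to X$ is a local analytic isomorphism at $\xi_0'$. Over $X'$ the six lines
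$$\B:xyz(z-y)(z-cy)(x-z)=0$$
have a constant lattice. We transform all coefficient vectors by the matrix with rows $(1,1,1)$, $(1,2,4)$, $(1,3,9)$. This change of coordinates makes the vectors of $\B$ admissible everywhere on $X'$. It does the same for the vectors of $\T_k(c_0)$, since each of them has at most two non-zero entries, of modulus one. We keep the original coordinates in our notation.

Theorem \ref{mnev} gives a lattice $L'$ and a family $\A'_u\supset\B$ over $U\simeq\M(L')$. By Remark \ref{size}, the number $d'$ of added lines is $O(\log k)$ when $X$ and $g$ are fixed. We choose $k$ such that $k-d'\geq b$. Take a general point $u_0\in U$ over $\xi_0'$, and for $u$ near $u_0$ put
$$\A_u=\A'_u\cup\T_k(c),$$
where $c$ is the corresponding coordinate of $u$. By Theorem \ref{mnev} (2), each concurrent triple of $\A_0=\A_{u_0}$ lies in $\A'_{u_0}$ or in $\T_k(c_0)$. These triples stay concurrent when $u$ varies, so the lattice $L$ of $\A_u$ is constant near $u_0$.

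Conversely, take a realization of $L$ close to $\A_0$. After a projective transformation close to the identity, it contains $\A'_u$ for a unique $u$ near $u_0$. We claim that its remaining lines are those of $\T_k(c)$. They pass through the vertices of the triangle $xyz=0$. So in the three pencils, taken in the order of the definition of $\T_k(c)$, each parameter $\beta$ is replaced by $\beta\exp\delta_i(\beta)$, with $\delta_i(\beta)$ small and $i=1,2,3$. The lattice imposes
$$\delta_3(\beta\beta')=\delta_1(\beta)+\delta_2(\beta')$$
on each of the six sets
$$C_0\times C_\pm,\qquad C_\pm\times C_0,\qquad C_+\times C_+,\qquad C_-\times C_-.$$
Summing over $\beta'$, or over $\beta$, we see that $\delta_1$ and $\delta_2$, and then $\delta_3$, are constant on each coset. The lines of $\B$ give $\delta_1(C_0)=\delta_1(C_+)=\delta_2(C_0)=0$. The relations now yield
$$\delta_1(C_\pm)=\delta_2(C_\pm)=\delta_3(C_\pm)=\tfrac12\delta_3(C_2).$$
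So all the $\delta_i$ vanish, which proves the claim. It follows that
$$(\M(L),\A_0)\simeq(U,u_0)\simeq(X,\xi_0)\times(\C^N,0).$$

The arrangement $\A_u$ has $d=9k+3+d'$ lines. If $g(\xi)=0$, then Theorems \ref{add} and \ref{thmAAS} give $r(\A_u)\leq 4k+1+d'$. By \eqref{eqGST},
$$e_2-e_1\geq d-1-2r(\A_u)\geq k-d'\geq b.$$
If $g(\xi)\neq 0$, the same theorems give $r(\A_u)\geq 5k+1\geq(d-1)/2$, and hence $e_2-e_1\leq 1$.
\endproof

\begin{cor}\label{corGST}
For any $b\geq 2$ there is a lattice $L$ such that $\M(L)$ has an irreducible component on which $e_2-e_1\geq b$ everywhere, and another one whose general member satisfies $e_2-e_1\leq 1$.
\end{cor}

\proof
Apply Theorem \ref{thmGST} to $X=\{\xi_1\xi_2=0\}\subset\C^2$, with $g=\xi_1$ and $\xi_0=0$. The germ of $\M(L)$ at $\A_0$ has two branches, and the Zariski closure of each branch is an irreducible component. By \eqref{eqGST}, the condition $e_2-e_1\geq b$ is Zariski closed. It holds on the branch $\xi_1=0$, hence on its closure. The Zariski open condition $e_2-e_1\leq 1$ holds at a general point of the other branch.
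\endproof

\end{document}
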